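# A short proof of the Ivashkovich–Shevchishin theorem on envelopes of meromorphy of symplectic spheres

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(X,\omega)$ be a Kähler surface, not necessarily compact, with complex structure $J_0$. Let $M\subset X$ be an $\omega$-positive immersed two-sphere with $\delta$ self-intersections, all transversal and positive. After a small perturbation, $M$ is smooth and has only double points.

For $A\in H_2(X)$ put $p_a(A)=1+\frac12(A^2-c_1(A))$. The normal bundle of $M$ has degree $c_1(M)-2=M^2-2\delta$, so $p_a(M)=\delta$. For a rational curve $C_k$, the classical genus formula says that $p_a(C_k)$ is the sum $\delta_k+\varkappa_k$ of the node and cusp contributions used in [IS1].

The surface $X$ is *positive* if, for every $\omega$-tamed $J$, every $J$-holomorphic sphere has nonnegative self-intersection.

**Theorem 1** (Ivashkovich–Shevchishin [IS1, Theorem 1]). *Suppose that $X$ is positive and $c_1(M)-\delta=p\ge1$. Let $(\hat U,\pi)$ be the envelope of meromorphy of a neighbourhood $U$ of $M$. Then either $\pi(\hat U)$ is not relatively compact, or $\hat U$ contains a compact curve $C$ such that $\pi(C)=\bigcup C_k$ is a union of rational curves with*
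$$\sum_k\big(c_1(C_k)-\delta_k-\varkappa_k\big)\ge p .$$

Domains over $X$ are unramified, as in the Cartan–Thullen construction. A domain $\pi:W\to X$ is *locally Stein* if small balls have Stein preimages. We deduce Theorem 1, with the $C_k$ distinct, from the following statement.

**Theorem 2.** *Let $\pi:W\to X$ be a connected locally Stein domain with $\pi(W)\Subset X$, and suppose that $\pi$ has a section over a neighbourhood $U$ of $M$. Assume that $c_1(M)>0$ and that every rational curve in $X$ has nonnegative self-intersection. Then $W$ contains rational curves $C_1,\dots,C_N$, possibly repeated, with connected union, such that*
$$\sum[\pi(C_i)]=[M],\qquad \sum p_a(\pi(C_i))\le\delta .$$

### Previous work

The proof in [IS1] makes $M$ pseudoholomorphic, deforms the almost complex structure back to $J_0$, and follows the curves by a continuity principle. That principle rests on a deformation theory of noncompact curves, completed in [IS2]. For disk-convex $X$, the papers [IS2, IS3] use generic paths of structures to obtain a rational curve with $c_1>0$, assuming only $c_1(M)>0$. The notes [IS4] give a full account. Nemirovski [N] treated embedded surfaces in $\mathbb{CP}^2$ by Seiberg–Witten theory. I know of no other proof for general $X$.

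### What is new

I keep the deformation scheme of [IS1], its idea of joining a curve to its limit by a holomorphic family, and the generic-path argument of [IS2, IS3]. The large technical parts are replaced as follows.

| Earlier proofs | This proof |
|---|---|
| Moduli space of noncompact stable curves, and Ramis's theory of Banach analytic sets | One explicit equation on circles, and Weierstrass preparation |
| Area bounds for graphs, Siu's Thullen-type theorem, Grauert's contraction criterion | Levi's theorem, two Hartogs figures, an explicit contraction |
| Gromov compactness for curves with boundary | An $\varepsilon$-net on the sphere |
| Bennequin index and genus formula for singular $J$-curves, used in [IS1] for the inequality | The classical genus formula, applied once at $J_0$ |

One step is added: certain ends of $W$ are temporarily filled with exceptional curves. This repairs a defect in the earlier argument, since the continuity principle [IS1, Theorem 5.1.3] fails for unramified envelopes (Section 7). No result of [IS1]–[IS4] is assumed.

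## 2. Standard results used

**Complex analysis.**

**(A)** An envelope of meromorphy is locally Stein, by Levi's extension theorem and the solution of the Levi problem. A locally Stein domain over a Stein manifold is Stein [DG, JP].

This has the following consequence. Let $Y$ be a product of two planar domains, and let $Y'\subset Y$ be a subdomain whose holomorphic functions all extend to $Y$. If $f:Y\to X$ is holomorphic, then *every lift of $f|_{Y'}$ to $W$ extends to a lift of $f$*. Indeed, $Y\times_XW$ is Stein, so holomorphic maps from $Y'$ into it extend to $Y$.

**(B)** A Stein submanifold has a Stein neighbourhood [Siu].

**(C)** Proper holomorphic images are analytic (Remmert), and surface singularities can be resolved. A compact curve contracted to a point by a generically finite holomorphic map has negative definite intersection matrix. Such a curve supports a divisor whose line bundle has a metric of positive curvature near the curve. See [BHPV].

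**(D)** Effective divisors of bounded area subconverge, as currents and as sets (Bishop). Compact curves in a fixed compact subset of $X$ have area at least some $\hbar>0$ (Lelong). See [Ch].

**(E)** The space of holomorphic maps $\mathbb P^1\to W$ has dimension at least $\chi(f^*TW)=c_1(f)+2$ at $f$.

**(F)** We use compactness of $\overline M_{0,k}$ in the following form [MS, Appendix D]. For a tree $T$ and parameters $\tau=(a_{\alpha\beta},c_{\alpha\beta})$ with $c_{\alpha\beta}=c_{\beta\alpha}$, put
$$\Sigma_\tau=\{(z_\alpha)\in(\mathbb P^1)^T:\ (z_\alpha-a_{\alpha\beta})(z_\beta-a_{\beta\alpha})=c_{\alpha\beta}\text{ for every edge }\alpha\beta\}.$$
If all $c_{\alpha\beta}\ne0$, each $z_\alpha$ identifies $\Sigma_\tau$ with $\mathbb P^1$. Any sequence of spheres with $k\ge3$ marked points has a subsequence of the form $\Sigma_{\tau_n}$, where $\tau_n\to\tau_\infty=(p_{\alpha\beta},0)$, the curve $\Sigma_{\tau_\infty}$ is a nodal tree of spheres, and the marked points tend to distinct smooth points.

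**Pseudoholomorphic spheres.** All almost complex structures are smooth, and $D_u$ is the linearized Cauchy–Riemann operator of $u$.

**(G)** Let $J_n\to J$ be tamed structures. Then $J_n$-spheres of bounded area in a compact set subconverge to a connected union of $J$-spheres with the same total homology class [Gr], [MS, Chapter 5].

**(H)** In dimension four, distinct simple $J$-spheres that meet have positive intersection number (Gromov, McDuff, Micallef–White; see [MS, §2.6]).

**(I)** Consider the tamed structures that are fixed outside a relatively compact open set $O$. Any two are joined by a continuous path $J_t$ such that, for $0<t<1$, every simple $J_t$-sphere meeting $O$ has $\dim_{\mathbb R}\operatorname{coker}D_u\le1$. To get such a path, approximate the endpoints by regular structures and concatenate regular homotopies [MS, §§3.1–3.2], [We, Chapter 4]. If $D_u$ is onto, then $u$ persists under small changes of $J$.

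**(J)** A real Cauchy–Riemann operator on a line bundle of degree $d$ over $\mathbb P^1$ has index $2d+2$. It is onto if $d\ge-1$ and injective if $d\le-1$ [Gr], [HLS].

From now on the hypotheses of Theorem 2 hold, and we identify $U$ with its lift to $W$.

## 3. Preliminaries

### Curve selection

The next lemma also follows from Ramis's theory [Ra], but it has a direct proof.

**Lemma 3.** *Let $F$ be a holomorphic map between complex Hilbert spaces, defined near $0$, such that the range of $dF(0)$ has finite codimension. Let $\mathcal L$ be a relatively open subset of $\mathcal Z=F^{-1}(0)$ with $0\in\overline{\mathcal L}$. Then there is a holomorphic map from a connected Riemann surface into any given neighbourhood of $0$ in $\mathcal Z$ whose image contains $0$ and meets $\mathcal L$.*

*Proof.* We may assume $0\notin\mathcal L$. By the implicit function theorem we may also assume that $F$ maps a neighbourhood of $0$ in a Hilbert space $H$ to $\mathbb C^m$.

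A *tower of height $j\ge0$* consists of a splitting $H=\mathbb C^j\oplus H'$, with coordinates $(x_1,\dots,x_j,y)$, and a set $Y=\{P_1=\dots=P_j=0\}$ that contains $\mathcal L$ near $0$. Here $P_i$ is a Weierstrass polynomial in $x_i$ with coefficients holomorphic in $x_{i+1},\dots,x_j,y$. The fibres $Y_y$, counted with multiplicity, are finite and vary continuously, and $Y_0=\{0\}$.

Since $\mathcal L$ is open in $\mathcal Z$, each of its points near $0$ is an isolated zero of $F$ on a translate of $\mathbb C^j$. Hence $j\le m$. Take a tower of maximal height. For $s\in\mathbb C^m$ write
$$\prod_{x\in Y_y}\big(\zeta-s\cdot F(x)\big)=Q(y,s)\,\zeta^k+\text{higher powers of }\zeta,\qquad Q\not\equiv0 .$$
The coefficients are holomorphic. Every fibre $Y_y$ has at least $k$ points in $\mathcal Z$, and exactly $k$ if $Q(y,\cdot)\not\equiv0$.

Fix $s$ with $Q(\cdot,s)\not\equiv0$. If this function vanished on $\mathcal L$ near $0$, Weierstrass preparation would give a higher tower. So there are points $x'\in\mathcal L$ arbitrarily near $0$ whose projection $y'$ satisfies $Q(y',s)\ne0$. Points of $Y_{y'}$ outside $\mathcal Z$ stay outside when $y'$ moves. The count of points in $\mathcal Z$ therefore forces $Y\subset\mathcal Z$ near $x'$.

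Restrict $Y$ to a small linear disc in $H'$ centred at $0$ and containing $y'$. An irreducible component of this curve through $x'$ lies in $\mathcal Z$. It maps onto the disc, so it contains $0$. Take its normalization. ∎

### Holes

A *plug* is a complex surface $W\cup E$ in which $W$ is the complement of a connected compact curve $E$, such that:

- $E$ has negative definite intersection matrix;
- $\pi$ extends holomorphically and is not constant on $E$.

The punctured neighbourhoods of $E$ define an isolated end of $W$, which we call a *hole*. A manifold with countable base has at most countably many isolated ends. Choose one plug for each hole and glue them all to $W$. Distinct ends have disjoint neighbourhoods, so we obtain a Hausdorff surface
$$Z=W\cup\bigsqcup_kE_k,\qquad \pi:Z\to X,\qquad \pi(Z)\Subset X .$$

Fix an open set $O$ with $M\subset O\Subset U$. The line bundle in (C) is trivial off $E_k$, so its metric can be made flat outside a small neighbourhood of $E_k$. Let $\theta_k$ be a small positive multiple of its curvature. We take the supports of the $\theta_k$ to be compact, disjoint, locally finite, and disjoint from $\overline O$. For any set $I$ of holes, the form
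$$\omega_I=\pi^*\omega+\sum_{k\in I}\theta_k$$
is semipositive on $Z$ and Kähler on $Z_I=W\cup\bigcup_{k\in I}E_k$.

Let $\mathcal J$ be the space of almost complex structures on $Z$ that equal $J_0$ outside $O$ and are tamed by $\omega$ on $O$.

## 4. The continuity principle

**Proposition 4.** *Let $I$ be finite and let $J_n\to J$ in $\mathcal J$. Let $u_n:\mathbb P^1\to Z_I$ be nonconstant $J_n$-spheres of bounded $\omega_I$-area, all meeting a fixed compact subset of $Z_I$. Then, for a subsequence, either the images lie in a compact subset of $Z_I$, or their distance to some $E_k$ with $k\notin I$ tends to $0$.*

*Proof.* We pass to subsequences freely.

**Step 1: equicontinuity.** Choose a compact $K\subset Z_I$ that meets every image and whose interior contains $\overline O$ and $\operatorname{supp}\theta_k$ for $k\in I$. Off $K$, the map $\pi$ is a local isometry with relatively compact image. So there are $\varepsilon>0$ and a compact $K'\subset Z_I$ with the following property. A set of diameter at most $10\varepsilon$ that meets $K$ lies in a coordinate ball inside $K'$, and one that misses $K$ projects into a coordinate ball of $X$. Finitely many balls suffice.

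Give $\mathbb P^1$ the metric induced by $u_n$. Consider a ball of radius $r\le\varepsilon$, with area $A(r)$ and boundary length $\ell(r)$. Tameness and Stokes' theorem in a coordinate ball give $A(r)\le C\ell(r)^2\le CA'(r)^2$. This yields the usual monotonicity bound
$$A(r)\ge cr^2. \tag{1}$$
Thus a maximal $\varepsilon$-separated set has bounded cardinality. Mark its points, adding more if needed to get a fixed number at least $3$. By (F), the domains become curves $\Sigma_{\tau_n}$ tending to $\Sigma=\Sigma_{\tau_\infty}$.

A *basic neighbourhood* of a smooth point of $\Sigma$ is given by a small disc in the coordinate $z_\alpha$ of its component. A basic neighbourhood of a node is a *neck*
$$|z_\alpha-p_{\alpha\beta}|<r,\qquad |z_\beta-p_{\beta\alpha}|<r .$$
These sets meet $\Sigma_{\tau_n}$ in a disc or an annulus.

Every point of $\Sigma$ has a basic neighbourhood whose image under $u_n$ has diameter at most $10\varepsilon$ for large $n$. To see this, start with one that contains at most one marked point. By the length–area inequality, a fixed smaller neighbourhood is enclosed in it by one or two circles of induced length less than $\varepsilon$. The enclosed region is connected, and each of its points is within $\varepsilon$ of those circles or of the marked point. This gives the bound.

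**Step 2: the limit in $X$.** Cover $\Sigma$ by finitely many such neighbourhoods. We may assume that each is either *inner*, meaning that its images all meet $K$ and so lie in $K'$, or *outer*, meaning that they all miss $K$.

On outer neighbourhoods, $v_n=\pi\circ u_n$ is holomorphic with values in a coordinate ball. On discs it subconverges by Montel's theorem. On necks, Cauchy's formula gives
$$v_n=f^n_{\alpha\beta}(z_\alpha)+f^n_{\beta\alpha}(z_\beta),\tag{2}$$
where both summands are holomorphic on discs and locally uniformly bounded, so they subconverge too. Hence $v_n$ converges locally uniformly, also across the nodes, to a holomorphic map $v$.

Choose a compact $S\subset\Sigma$, with smooth boundary avoiding the nodes, such that outer neighbourhoods cover $S$ and inner ones cover $\overline{\Sigma\setminus S}$. Since $u_n$ meets $K$, we have $S\ne\Sigma$. So each connected component of $S$ has boundary.

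Call $q\in S$ *good* if $\pi:W\to X$ has a local section $\sigma$ near $v(q)$ with $u_n=\sigma\circ v_n$ near $q$ for all large $n$. On the open set of good points put $u=\sigma\circ v=\lim u_n$. Lifts over connected sets are unique. Consequently:

- $q$ is good if $u_n(q_n)$ converges in $W$ for some $q_n\to q$;
- a limit of good points is good if $u$ has a cluster value in $W$ along them.

Near $\partial S$ the maps $u_n$ take values in the compact set $K'\setminus\operatorname{int}K\subset W$. So we may assume that a closed collar $\mathcal C$ of $\partial S$ consists of good points.

If all points of $S$ are good, the first alternative holds. Otherwise replace $S$ by a connected component containing a point that is not good. Choose a path $\gamma:[0,1]\to S$ that starts on $\partial S$ and whose only such point is $\gamma(1)$. Then $u(\gamma(s))$ leaves every compact subset of $W$ as $s\to1$.

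*It suffices to show that $u\circ\gamma$ tends to a hole.* That hole is not in $I$, because $u\circ\gamma$ avoids $\operatorname{int}K$.

**Step 3: a holomorphic family.** Removing small necks from $S$ leaves compact planar domains $P_\alpha$. Let $\Gamma_{\alpha\beta}\subset\partial P_\alpha$ be the circles $|z_\alpha-p_{\alpha\beta}|=r$. For $\tau$ near $\tau_\infty$, the same domains and necks form a curve $S_\tau\subset\Sigma_\tau$.

By (B), the graph of $v$ over a neighbourhood of $P_\alpha$ has a Stein neighbourhood in $\mathbb P^1\times X$. Extend a frame of the trivial bundle $v^*TX$ to vertical holomorphic vector fields there. Their flows give charts $\Theta_\alpha(z,\cdot)$ of $X$, centred at $v(z)$ and holomorphic in $z$. At each node use the chart from (2).

Our unknowns are $\tau$, holomorphic maps $h_\alpha:P_\alpha\to\mathbb C^2$, and holomorphic maps $f_{\alpha\beta}$ from the disc bounded by $\Gamma_{\alpha\beta}$ to $\mathbb C^2$. We require boundary values in the Sobolev algebra $W^{1,2}$, so the unknowns form a Hilbert space. Impose the equations
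$$\Theta_\alpha(z,h_\alpha(z))=f_{\alpha\beta}(z)+f_{\beta\alpha}\Big(a_{\beta\alpha}+\frac{c_{\alpha\beta}}{z-a_{\alpha\beta}}\Big),\qquad z\in\Gamma_{\alpha\beta}. \tag{3}$$
They are holomorphic in the unknowns. By Morera's theorem, a solution defines a holomorphic map $S_\tau\to X$. The maps $v_n$ and $v$ give solutions $x_n\to x_\infty$.

The linearization of (3) at $x_\infty$ has range of finite codimension. Indeed, varying the $f_{\alpha\beta}$ produces, up to constants, all functions holomorphic inside the circles. Next let $h_\alpha$ be a sum of functions, each holomorphic outside one $\Gamma_{\alpha\beta}$. Modulo functions holomorphic inside, the resulting operator is a compact perturbation of a direct sum of Toeplitz operators. Their symbols $\partial_h\Theta_\alpha(z,0)$ are invertible, so this operator is Fredholm.

For a solution near $x_\infty$, the restriction of its map to $\mathcal C$ has a unique lift near $u$. Let $\mathcal L$ be the set of solutions for which all $c_{\alpha\beta}\neq0$ and this lift extends over $S_\tau$. This set is open among solutions and contains $x_n$ for large $n$.

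Lemma 3 now gives a holomorphic family of maps $S_{\tau(\lambda)}\to X$ over a connected Riemann surface. It equals $v$ at a point $\lambda=0$ and has a member in $\mathcal L$. Off a discrete set of parameters, all $c_{\alpha\beta}(\lambda)\ne0$.

Off that discrete set, membership in $\mathcal L$ is closed as well as open. To see this, identify nearby fibres with planar domains by one coordinate $z_\alpha$, and choose a fixed planar domain $P$ whose boundary lies in their collars. Then apply (A) to the Hartogs figure
$$(\Delta'\times P)\cup(\Delta\times\text{a collar of }\partial P)\ \subset\ \Delta\times P,$$
where $\Delta'\subset\Delta$ are parameter discs and $\Delta'$ parametrizes members of $\mathcal L$. So all these fibres lift.

Restrict to a small disc about $\lambda=0$. The total space $\mathcal S$ is a normal surface, with local equations $zw=c(\lambda)$ at the nodes. We have a holomorphic map $V:\mathcal S\to X$ and a lift $\phi$ of $V$ off the central fibre $S$. The lift extends over $\mathcal C$, where it equals $u$.

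**Step 4: where the lift fails.** Let $B\subset S$ be the compact set of points near which $\phi$ does not extend. If $\phi$ has a cluster value in $W$ at a point, it extends there, again by uniqueness of lifts. So $\phi$ leaves every compact subset of $W$ as we approach $B$.

The paths $\phi\circ\gamma$ and $u\circ\gamma$ agree as long as both are defined, and each leaves every compact set when it ceases to be defined. Hence they agree on $[0,1)$, and $\gamma(1)\in B$. Let $B_0$ be the connected component of $B$ containing $\gamma(1)$.

Apply (A) to figures $(\Delta^*\times D)\cup(\Delta\times D')$, with discs $D'\subset D$, in the coordinates $(\lambda,z_\alpha)$. It follows that $B$ contains either all or none of the smooth points of each irreducible component of $S$. So $B_0$ is a single node or a tree of spheres.

Let $N$ be a small neighbourhood of $B_0$ in $\mathcal S$, with $\overline N\cap B=B_0$. If $V$ were constant on $B_0$, we could arrange that $\phi(\overline N\setminus B_0)$ lies in the Stein preimage of a ball. The maximum principle on the fibres $\lambda\ne0$ would confine $\phi(N\setminus S)$ to the holomorphic hull of $\phi(\partial N)$, which is compact. This is impossible. So $B_0$ is a tree of spheres and $V$ is not constant on it.

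**Step 5: the plug.** Let $\alpha_1,\dots,\alpha_l$ be the irreducible components of $S$ adjacent to $B_0$. We have $l\ge1$, since $S$ has boundary. Each $z_{\alpha_i}$ takes a constant value $p_i$ on $B_0$. The holomorphic map
$$\kappa=(\lambda,\ z_{\alpha_1}-p_1,\dots,z_{\alpha_l}-p_l):\overline N\to\mathbb C^{l+1}$$
vanishes exactly on $B_0$ and is injective elsewhere.

The curve $B_0$ has arbitrarily small connected punctured neighbourhoods. Let $G$ be the component of $W\setminus\phi(\partial N)$ containing their images, and let $N'$ be the component of $(N\setminus B_0)\cap\phi^{-1}(G)$ containing them. Then $\phi:N'\to G$ is proper. Its fibres are finite because $\kappa$ is injective on $N'$. So it is a finite branched covering.

For $y\in G$, let $\Phi(y)\in\mathbb C^L$ list the non-leading coefficients of
$$\prod_{x\in N',\ \phi(x)=y}\big(\zeta-s\cdot\kappa(x)\big)$$
as a polynomial in $\zeta$ and $s$, the product being taken with multiplicities. The map $\Phi$ is holomorphic, injective and nowhere zero. Moreover $\Phi(\phi(x))\to0$ if and only if $x\to B_0$.

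Thus $(\Phi\circ\phi,V)$ extends holomorphically over $B_0$, and it is proper over $\mathbb B\times X$ for a small ball $\mathbb B\ni0$. By Remmert's theorem its image is an analytic surface. Off $\{0\}\times X$, the normalization of this surface is $G_0=\Phi^{-1}(\mathbb B)$, through the proper injective map $(\Phi,\pi)$.

Normalize the whole surface and resolve its singular points. The result is a smooth surface $G_0\cup E$ to which $\Phi$ and $\pi$ extend. The set $E$ is compact, and it is connected because it has arbitrarily small connected punctured neighbourhoods. Its image $\pi(E)=V(B_0)$ is not a point. So $E$ is a curve, and it is negative definite because $\Phi$ contracts it.

Points of $G_0$ tending to $E$ leave every compact subset of $W$, so gluing to $W$ along $G_0$ gives a Hausdorff surface. This is a plug, and $u\circ\gamma$ tends to its hole. ∎

## 5. Deforming the sphere

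**Lemma 5.** *$M$ is $J_1$-holomorphic for some $J_1\in\mathcal J$.*

*Proof.* At a double point, choose oriented coordinates $(x_1,y_1)$ and $(x_2,y_2)$ on the two tangent planes. By the singular value decomposition we can arrange that
$$\omega=dx_1\wedge dy_1+dx_2\wedge dy_2+a\,dx_1\wedge dy_2+b\,dx_2\wedge dy_1 .$$
Positivity of the double point means $ab<1$. Rescaling $(x_1,y_1)$ to $(tx_1,y_1/t)$, we can make $|a+b|<2$. The standard structure in these coordinates preserves both planes. It is tamed, since
$$\omega(v,Jv)=|v|^2+(a+b)(x_1x_2+y_1y_2).$$

The space of tamed linear structures is contractible. So is the subspace preserving a given symplectic plane: scale the off-diagonal block, relative to the $\omega$-orthogonal splitting, to zero. Hence our choice extends along $M$, and then to an element of $\mathcal J$. ∎

Join $J_0$ to $J_1$ by a path as in (I), applied on $Z$. A *$t$-cycle* is a finite sum of simple $J_t$-spheres in $Z$, repetitions allowed, that has connected support and is homologous to $M$ in $Z$. Every cycle has $\omega_I$-area $\int_M\omega$, for every $I$.

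The parity argument in the next proof follows [IS2, IS3].

**Lemma 6.** *There are $t$-cycles for $t$ near $1$. For $0<t<1$, every $t$-cycle deforms to an $s$-cycle for all $s$ near $t$, with the spheres that miss $O$ unchanged.*

*Proof.* Let $u$ be a simple $J_t$-sphere. Reparametrization invariance gives $D_u(du(\xi))=du(\bar\partial\xi)$ for vector fields $\xi$. So $du$ is holomorphic for the complex-linear part of $D_u$. Its image therefore spans a line subbundle $L\subset u^*TZ$ of degree at least $2$, which $D_u$ preserves.

By (J), the operator on $L$ is onto, so $D_u$ has the same cokernel as the operator on $u^*TZ/L$. The latter has even index and is injective or onto. Hence $\operatorname{coker}D_u$ has even dimension.

If $0<t<1$ and $u$ meets $O$, then (I) forces this dimension to be $0$, so $u$ persists. Spheres missing $O$ are holomorphic for every $J_s$. By (H), spheres that meet continue to meet, so the cycle stays connected.

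For $M$ itself the quotient bundle has degree $c_1(M)-2\ge-1$, so $M$ persists too. ∎

**Lemma 7.** *(a) A cycle that meets $E_k$ contains $E_k$.*

*(b) If $D_n$ are cycles and $\operatorname{dist}(D_n,E_k)\to0$ for every $k$ in a finite set $I$, then $|I|\le\hbar^{-1}\int_M\omega$.*

*Proof.* Each irreducible component of $E_k$ is disjoint from $M$, so it has intersection number $0$ with every cycle. It therefore lies in any cycle that it meets. Since $E_k$ is connected, (a) follows.

For (b), by (D) we may assume that near each $E_k$ the $D_n$ converge to a divisor, which meets $E_k$. This divisor contains $E_k$. If infinitely many $D_n$ meet $E_k$, that follows from (a). Otherwise it follows because an isolated intersection with a component of $E_k$ would persist for $D_n$.

So each $k\in I$ contributes at least $\int_{E_k}\pi^*\omega\ge\hbar$ in the limit to $\int_{D_n}\pi^*\omega=\int_M\omega$. ∎

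**Proposition 8.** *There is a $0$-cycle, that is, a $J_0$-holomorphic one.*

*Proof.* Suppose not. Then every cycle meets $O$. By Lemmas 6 and 7, among the $t$-cycles with $0<t<1$ there is one that meets the largest number of curves $E_k$. Let $I$ be the set of those $k$.

Let $\mathcal T$ be the set of $t\in[0,1)$ for which some $t$-cycle contains all $E_k$ with $k\in I$. By maximality, these cycles lie in $Z_I$. The set $\mathcal T$ is nonempty, omits $0$, and is open by Lemma 6. We obtain a contradiction by showing that it is closed in $[0,1)$.

Let $t_n\to t$ with $t_n\in\mathcal T$, and let $D_n$ be the corresponding cycles. By Lemma 7(b), we can pass to a subsequence and find a finite $I'\supset I$ such that $\liminf\operatorname{dist}(D_n,E_k)>0$ for all $k\notin I'$.

By (1), the number of spheres in $D_n$ is bounded. Order them so that the first meets $O$ and each later one meets an earlier one. Apply Proposition 4 in $Z_{I'}$ to each in turn. A subsequence of the $D_n$ then lies in a compact set. By (G), it subconverges to a $t$-cycle containing all $E_k$ with $k\in I$. ∎

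## 6. Proofs of the theorems

### Proof of Theorem 2

Let $D=\sum_{i=1}^NC_i$ be the cycle from Proposition 8, and put $\bar D=\pi_*D$. Since $U$ is open in both $Z$ and $X$,
$$D^2=M^2=\bar D^2 .$$
The support of $\bar D$ is connected and consists of rational curves. By hypothesis, any two of them, equal or not, have nonnegative intersection. In particular $M^2\ge0$.

Curves contracted by $\pi$ lie in $\bigcup E_k$. If $D$ meets some $E_k$, then by Lemma 7(a) some $C_i\subset E_k$ is not contracted. We show that this cannot happen.

**Case $M^2=0$.** Connectedness gives $\bar D=m\Gamma$ for a single curve $\Gamma$ with $\Gamma^2=0$. Since $c_1(M)=2-2\delta>0$, we have $\delta=0$ and $m\,c_1(\Gamma)=2$. As $c_1(\Gamma)\equiv\Gamma^2\pmod 2$, we get $m=1$.

So exactly one $C_i$ is not contracted. If it lay in some $E_k$, all of $D$ would lie there, giving $D^2<0$. Hence $D$ is a single curve in $W$, and $p_a(\Gamma)=0$, as required.

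**Case $M^2>0$.** Now every component $\Gamma$ of $\bar D$ has $\Gamma\cdot\bar D>0$.

We first show that $D$ has nonnegative intersection with every curve in $Z$, by a form of Zariski's decomposition argument. Let $P$ maximize $P^2$ among real cycles with $0\le P\le D$. Then $P\cdot C\ge0$ for every curve $C$. For $C$ in the support of $P$ this holds because its coefficient can be decreased, and for other curves it is clear.

Write $\pi^*\pi_*P-P=Q^+-Q^-$, with $Q^\pm$ effective and without common components. Only contracted components of $P$ can occur in $Q^-$. The projection formula gives
$$0=\pi^*\pi_*P\cdot Q^-=P\cdot Q^-+Q^+\cdot Q^--(Q^-)^2 .$$
By negative definiteness, $Q^-=0$. Therefore
$$\bar D^2\ \ge\ (\pi_*P)^2=\pi^*\pi_*P\cdot P\ \ge\ P^2\ \ge\ D^2=\bar D^2 .$$
So $D$ is itself a maximizer, which proves the claim.

If $C_i$ is not contracted, then $\pi^*\pi_*C_i-C_i$ is effective, so
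$$\pi_*C_i\cdot\bar D\ \ge\ C_i\cdot D .$$
If $C_i$ is contracted, both sides vanish. The two sides sum to $\bar D^2$ and $D^2$, so equality holds for every $i$. For an uncontracted $C_i\subset E_k$, the left side would be positive and the right side zero. Hence $D\subset W$.

Put $\Gamma_i=\pi(C_i)$. The induced map of normalizations $\mathbb P^1\to\mathbb P^1$ is unramified, so it has degree one, and $\bar D=\sum\Gamma_i$. Join $i$ to $j$ when $\Gamma_i\cdot\Gamma_j>0$. This graph on $\{1,\dots,N\}$ is connected, since $\bar D$ is connected and $\bar D^2>0$. Thus
$$\delta=p_a(\bar D)=\sum_ip_a(\Gamma_i)+\sum_{i<j}\Gamma_i\cdot\Gamma_j-(N-1)\ \ge\ \sum_ip_a(\Gamma_i).\qquad∎$$

### Proof of Theorem 1

Suppose $\pi(\hat U)\Subset X$. By (A), Theorem 2 applies to the component $W$ of $\hat U$ containing $M$. With $\Gamma_i=\pi(C_i)$, it gives
$$\sum_i\big(c_1(\Gamma_i)-p_a(\Gamma_i)\big)\ \ge\ c_1(M)-\delta=p .$$
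It remains to make the $\Gamma_i$ distinct. Discard the nonpositive terms. Each remaining curve has $c_1(\Gamma_i)\ge2$: this is clear if $p_a(\Gamma_i)\ge1$, and otherwise $c_1(\Gamma_i)=\Gamma_i^2+2$.

By (E), the normalization $f:\mathbb P^1\to C_i\subset W$ moves in a family of dimension at least $4$. For nearby $f'$, the map $\pi\circ f'$ is still birational onto its image. Those $f'$ for which this image is a given curve form a family of dimension at most $3$. So infinitely many distinct rational curves in the class $[\Gamma_i]$ are images of rational curves in $W$.

Replace repeated curves by such deformations. This leaves every term of the sum unchanged. The union of the resulting curves in $W$ is the required $C$. ∎

## 7. Why holes cannot be ignored

Theorem 5.1.3 of [IS1] asserts that an envelope of meromorphy over a disk-convex surface is disk-convex. This means that curves of bounded area which converge near their boundaries stay in a compact set. The following example shows that the assertion fails for unramified envelopes. It is not used in the proof.

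Let $X$ be the Hirzebruch surface with a $(-2)$-curve $E$. The quotient $q:\mathbb C^2\setminus0\to(\mathbb C^2\setminus0)/\pm1\subset X$ maps onto a punctured neighbourhood of $E$. Put
$$G=\{|z-i|\le\sqrt2\},\qquad d_t(z)=(z,\ t+iz^2),\qquad R=d_3(G)\cup\bigcup_{0\le t\le3}d_t(\partial G).$$

A point of $R\cap(-R)$ would give $z\in G\cap(-G)$ and $s,t\in[0,3]$ with $s+t+2iz^2=0$. Then $|z|\le1$, so $s,t\ne3$. This forces $z\in\partial G\cap(-\partial G)=\{\pm1\}$, for which the equation is impossible. Hence a small neighbourhood of $R$ embeds by $q$ as a domain $U\subset X$.

By (A), the discs $q\circ d_t$ lift to $\hat U$ for $0<t\le3$. They converge near their boundaries as $t\to0$. Their areas are bounded, because $q^*\omega$ is exact. The points $q(d_t(0))$ tend to $E$.

On the other hand, $z$ is holomorphic on $U$, and $z^2$ is a meromorphic function on $X$ with a simple zero along $E$. So $\hat U$ has no point over $E$, and the lifted discs leave every compact set.

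## References

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Ch] E. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[DG] F. Docquier, H. Grauert, Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten, *Math. Ann.* 140 (1960), 94–123.

[Gr] M. Gromov, Pseudo holomorphic curves in symplectic manifolds, *Invent. Math.* 82 (1985), 307–347.

[HLS] H. Hofer, V. Lizan, J.-C. Sikorav, On genericity for holomorphic curves in four-dimensional almost-complex manifolds, *J. Geom. Anal.* 7 (1997), 149–159.

[IS1] S. Ivashkovich, V. Shevchishin, Pseudo-holomorphic curves and envelopes of meromorphy of two-spheres in $\mathbb{CP}^2$, arXiv:math/9804014.

[IS2] S. Ivashkovich, V. Shevchishin, Deformations of non-compact complex curves and envelopes of meromorphy of spheres, *Sb. Math.* 189 (1998), 1295–1333; arXiv:math/9812005.

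[IS3] S. Ivashkovich, V. Shevchishin, Structure of the moduli space in a neighborhood of a cusp-curve and meromorphic hulls, *Invent. Math.* 136 (1999), 571–602.

[IS4] S. Ivashkovich, V. Shevchishin, Complex curves in almost-complex manifolds and meromorphic hulls, arXiv:math/9912046.

[JP] M. Jarnicki, P. Pflug, *Extension of Holomorphic Functions*, de Gruyter, 2000.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[N] S. Nemirovski, Holomorphic functions and embedded real surfaces, *Math. Notes* 63 (1998), 527–532.

[Ra] J.-P. Ramis, *Sous-ensembles analytiques d'une variété banachique complexe*, Springer, 1970.

[Siu] Y.-T. Siu, Every Stein subvariety admits a Stein neighborhood, *Invent. Math.* 38 (1976), 89–100.

[We] C. Wendl, *Lectures on Holomorphic Curves in Symplectic and Contact Geometry*, version 3.3, 2015.
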